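# Supersymmetric de Sitter backgrounds are slicings of Minkowski and anti-de Sitter backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every supersymmetric warped $dS_n$ background of $D=11$, (massive) IIA or IIB supergravity, with $n\ge2$, is locally a warped $\mathbb R^{1,n}$ or $AdS_{n+1}$ background written in de Sitter slicing. In particular, its internal space is never complete. We use this to extend the classification of $D=11$ $dS_5$ backgrounds with enhanced supersymmetry to lower dimensions. For all $n\ge2$, the backgrounds with $N>16$ are maximally supersymmetric. The $dS_4$ backgrounds with $N=16$ are hyper-Kähler products, M5-branes, bound states of M5-branes and Kaluza–Klein monopoles, and Lin–Lunin–Maldacena geometries.

## 1 Introduction

Ten- and eleven-dimensional supergravity have no smooth de Sitter solutions with closed internal space [1]. Locally, however, supersymmetric de Sitter solutions are easy to produce. Both $\mathbb R^{1,n}$ and $AdS_{n+1}$ contain open sets foliated by $dS_n$, so every warped Minkowski or anti-de Sitter background gives one [2]. The basic question for a local classification is whether there are any others.

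So far this has been studied one theory and one dimension at a time. Farotti and Gutowski solved the $D=11$ Killing spinor equations (KSE) for $n\geq5$ [3]. In [4] they classified the $dS_5$ backgrounds with $N=16$ supersymmetries and excluded $N=24$. Farotti treated the heterotic theory [5]. All the solutions found in these papers are slicings. Di Gioia and Gutowski obtained the conditions for $D=11$ $dS_4$ backgrounds with $N=8$, and left $N=16$ and $N=24$ open [6]. The $dS_4$ solutions are described in [4, 5] as having no foliation into $\mathbb R^{1,4}$ or $AdS_5$, and [5] suggests the same for $dS_3$.

Our main result, Theorem 1, is that the foliation always exists. It holds for every $n\ge2$ and every $N\ge1$, in $D=11$ and in all type II theories, with no global assumptions. The classification of supersymmetric de Sitter backgrounds is thereby identified with that of Minkowski and anti-de Sitter backgrounds in one dimension higher. We then apply this in $D=11$. Theorem 2 extends the exclusion of $16<N<32$ from $n=5$ to all $n\ge2$. Theorem 3 lists the $dS_4$ backgrounds with enhanced supersymmetry. Since every $dS_5$ background is locally a $dS_4$ background, this list contains that of [4], together with two further families.

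The proof of Theorem 1 starts from the familiar obstruction that de Sitter space has no everywhere causal Killing vector [7], and determines exactly how a warp factor can evade it. Killing vectors mixing the two factors of a warped product were related to $AdS$ foliations in [8], and a quadratic form similar to ours appears in [9]. Results close to Theorem 2 are known for $AdS$ backgrounds under global or algebraic assumptions [10]. The geometries in Theorem 3 are known solutions [11, 12]; what we prove is that they exhaust the $dS_4$ backgrounds. For this we use spinor bilinears in the manner of [12, 13].

Section 2 fixes the setting, and section 3 proves Theorem 1. Sections 4 and 5 treat $N>16$ and $N=16$. Section 6 collects the results.

## 2 Warped product $dS_n$ backgrounds

Let $dS_n$, $n\ge2$, be the unit hyperboloid in $\mathbb R^{1,n}$. A warped $dS_n$ background is a solution on $\mathcal U\times Y$ with metric

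$$ds^2=A^2\,ds^2(dS_n)+ds^2(Y),\tag{2.1}$$

whose scalars and field strengths are $\mathfrak{so}(1,n)$-invariant. Here $\mathcal U\subset dS_n$ is open and connected, $Y$ is a connected Riemannian manifold, and $A>0$ is a function on $Y$. Warped $\mathbb R^{1,n}$ and $AdS_{n+1}$ backgrounds are defined in the same way. The fields are smooth on $\mathcal U\times Y$, which may be an arbitrarily small piece of a singular solution. Killing spinors need only exist there, and are not assumed to factorize.

Let $S$ be the space of Killing spinors and $N=\dim S$. Let $\mathfrak g$ be the Lie algebra of Killing vectors preserving all the fields. We use two standard facts; see [14, 15], and [8] for massive IIA.

* **(a)** The Dirac current is a map $K:\mathrm{Sym}^2S\to\mathfrak g$. For $\epsilon\ne0$, the vector $K(\epsilon,\epsilon)$ is everywhere non-zero, causal and future directed.
* **(b)** The spinorial Lie derivative $\mathcal L_V=\nabla_V+\frac14dV\cdot$ is a representation of $\mathfrak g$ on $S$, and $K$ is equivariant.

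Vectors and 1-forms are identified by the metric. A dot denotes Clifford multiplication, with $v\cdot v=|v|^2$. In this notation the $D=11$ KSE are

$$\nabla_v\epsilon=\tfrac1{24}(3F\cdot v-v\cdot F)\cdot\epsilon .\tag{2.2}$$

## 3 Integration of the Killing vector equations

### 3.1 The symmetry algebra

Let $\bar g$ and $\bar\nabla$ be the metric and connection of $dS_n$, and raise Greek indices with $\bar g$. For $v\in\mathbb R^{1,n}$, let $\ell_v$ be the corresponding linear function on $dS_n$. It satisfies

$$\bar\nabla_\mu\bar\nabla_\nu\ell_v=-\ell_v\,\bar g_{\mu\nu},\qquad|\bar\nabla\ell_v|^2=|v|^2-\ell_v^2 .$$

If $\bar\nabla_\mu\bar\nabla_\nu h=\sigma\bar g_{\mu\nu}$ on $\mathcal U$, the Ricci identity gives $(n-1)\,d(\sigma+h)=0$. Hence $h$ is a constant plus some $\ell_v$.

The Killing equations of (2.1) for $K=K^\mu\partial_\mu+K^a\partial_a$ are

$$\nabla^Y_{(a}K_{b)}=0,\qquad A^2\partial_aK^\mu=-\bar\nabla^\mu K_a,\qquad \bar\nabla_{(\mu}K_{\nu)}=-K^a\partial_a\log A\;\bar g_{\mu\nu}.\tag{3.1}$$

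Differentiating the third equation along $Y$ and using the second shows that $\bar\nabla_\mu\bar\nabla_\nu K_a$ is pure trace. Therefore $K^a=V^a+\ell_MW^{Ma}$, where $M$ labels a basis of $\mathbb R^{1,n}$. By the first equation, $V$ and $W^M$ are Killing vectors of $Y$.

Set $\phi^M=W^M(\log A)$ and $\Lambda^\mu=K^\mu-\phi^M\bar\nabla^\mu\ell_M$. The third equation becomes $\bar\nabla_{(\mu}\Lambda_{\nu)}=-V(\log A)\,\bar g_{\mu\nu}$. A homothety of a metric with non-zero constant scalar curvature is an isometry. So $V(A)=0$, and $\Lambda$ is a Killing vector of $dS_n$ at each point of $Y$. The second equation now reads

$$\partial_a\Lambda+(\partial_a\phi^M+A^{-2}W^M_a)\,\bar\nabla\ell_M=0 .$$

No non-zero $\bar\nabla\ell_v$ is Killing, so the two terms vanish separately. Thus $K$ is the sum of a constant $\Lambda\in\mathfrak{so}(1,n)$, the vector $V$, and vectors

$$K_{v,\phi}=\ell_v\,W+\phi\,\bar\nabla\ell_v,\tag{3.2}$$

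where

$$W=-A^2\nabla\phi\ \text{ is Killing on }Y,\qquad W(\log A)=\phi .\tag{3.3}$$

All these vector fields extend to $dS_n\times Y$.

The algebra $\mathfrak g$ contains $\mathfrak{so}(1,n)$. Under it, $V$ is a singlet and (3.2) transforms in the vector representation. Hence

$$\mathfrak g=\mathfrak{so}(1,n)\oplus\mathfrak k\oplus(\mathbb R^{1,n}\otimes\Phi).\tag{3.4}$$

Here $\mathfrak k$ consists of Killing vectors of $Y$ preserving $A$, and $\Phi$ is the space of solutions of (3.3) with $K_{v,\phi}\in\mathfrak g$ for all $v$.

Since $W$ is Killing and $dW=2\,d\log A\wedge W$, we have

$$\nabla_aW_b=W_b\,\partial_a\log A-W_a\,\partial_b\log A,\qquad\partial_a\phi=-A^{-2}W_a .\tag{3.5}$$

Contracting the first equation with $W^b$ gives $d(A^{-2}|W|^2)=2\phi\,d\phi$. Therefore

$$q(\phi)=A^{-2}|W|^2-\phi^2\tag{3.6}$$

is constant. The linear system (3.5) determines $(\phi,W)$ from its value at one point, which has two consequences. First, $(\Phi,q)$ embeds isometrically in a Lorentzian vector space. Second, if $\phi\not\equiv0$ then $W$ vanishes nowhere, because $\phi=W(\log A)$.

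Take $\phi\not\equiv0$ in $\Phi$. As $W$ is Killing and hypersurface orthogonal, locally $W=\partial_r$ and $ds^2(Y)=B^2dr^2+ds^2(Z)$, with $B$ a function on $Z$. By (3.3), $\phi$ and $R=A/B$ depend only on $r$, with $\phi'=-R^{-2}$ and $\phi=R'/R$. Hence

$$ds^2=B^2\big(dr^2+R^2\,ds^2(dS_n)\big)+ds^2(Z),\qquad R'^2=1-qR^2,\qquad R''=-qR .\tag{3.7}$$

The metric in brackets has constant curvature $q$. Its $\frac12(n+1)(n+2)$ Killing vectors are $\mathfrak{so}(1,n)$ and the $K_{v,\phi}$, all of which lie in $\mathfrak g$. So the background, fluxes included, is a warped $dS_{n+1}$, $\mathbb R^{1,n}$ or $AdS_{n+1}$ background, according as $q>0$, $q=0$ or $q<0$.

### 3.2 Causality

Let $\epsilon\neq0$ be a Killing spinor. The action of $\mathfrak{so}(1,n)$ on $S$ integrates to the universal cover of $SO_0(1,n)$. By (b), $g_*K(\epsilon,\epsilon)=K(g\epsilon,g\epsilon)$ for every group element $g$. By (a), the right-hand side is non-zero, causal and future directed on $\mathcal U\times Y$. The group is transitive on $dS_n$, so $K(\epsilon,\epsilon)$ has these properties on the whole of $dS_n\times Y$.

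Average $K(\epsilon,\epsilon)$ over $SO(n)$. The average $\bar K\in\mathfrak g$ is again causal and nowhere zero. It is $SO(n)$-invariant, so by (3.4)

$$\bar K=cJ+V+K_{e_0,\phi}.$$

Here $e_0$ is the unit timelike vector fixed by $SO(n)$, and $J$ is the spatial rotation, which occurs only for $n=2$. Put $t=\ell_{e_0}$, which takes all real values. Since $J$ is spacelike and orthogonal to $\bar\nabla t$,

$$0\ge|\bar K|^2=c^2A^2|J|_{\bar g}^2+|V+tW|^2-A^2\phi^2(1+t^2).\tag{3.8}$$

If $\phi$ vanished at a point, $\bar K$ would be spacelike or zero there. So $\phi$ vanishes nowhere. Letting $t\to\infty$ in (3.8) gives $q(\phi)\le0$.

Along the flow of $W$, (3.5) gives $d\phi/dr=-(q+\phi^2)$, with $q+\phi^2>0$. Such solutions blow up at finite $r$, so $W$ is not a complete vector field. But Killing vectors of complete Riemannian manifolds are complete. We have proved the following.

**Theorem 1.** *Let $n\ge2$. Near each of its points, a supersymmetric warped $dS_n$ background of $D=11$, IIA, massive IIA or IIB supergravity is a warped $\mathbb R^{1,n}$ or $AdS_{n+1}$ background. Its metric is (3.7) with $R=r$ or $R=\sinh r$, and all its fields are invariant under $\mathfrak{iso}(1,n)$ or $\mathfrak{so}(2,n)$ respectively. The internal space $Y$ is not complete.*

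The converse is the slicing construction of [2]. The proof used only (a) and (b), so it applies to any supergravity with these two properties.

### 3.3 Maximal slicings

Call a warped $dS_n$ background *maximal* if no open subset of it is a warped $dS_{n'}$ background with $n'>n$. Every non-empty open subset of a warped $dS_n$ background contains a maximal one, possibly with larger $n$.

Consider a maximal supersymmetric background in the form (3.7). If $\dim\Phi\ge2$, then $\Phi$ contains an element with $q>0$, and (3.7) contradicts maximality. Hence $\Phi=\mathbb R\phi$.

For $V\in\mathfrak k$ we have $[V,K_{v,\phi}]=K_{v,V\phi}$. So $V\phi=c\phi$ and $[V,W]=cW$ for a constant $c$. Applying $V$ to (3.6) gives $cq=0$.

**The case $q<0$.** Here $c=0$, so $V$ is a Killing vector of $Z$ preserving $B$, and

$$\mathfrak g=\mathfrak{so}(2,n)\oplus\mathfrak k .\tag{3.9}$$

**The case $q=0$.** Here $\phi=1/r$ and $V=-cr\partial_r+V_Z$, with $V_Z$ a vector field on $Z$. In Minkowski coordinates, every element of $\mathfrak g$ therefore has the form

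$$(\Lambda x-cx+v)^\mu\partial_\mu+V_Z .$$

Repeat the first step of section 3.2 with the Poincaré group. It shows that $K(\epsilon,\epsilon)$ is future causal for all $x\in\mathbb R^{1,n}$. Sending $x$ to infinity in opposite directions forces $\Lambda=0$ and $c=0$. So the Dirac currents preserve $B$ and commute with translations.

It follows that translations act on $S$ preserving the positive definite form $K(\epsilon,\epsilon')^0$, evaluated at any point. A null translation $p$ also acts nilpotently, since $[\Lambda,p]=p$ for a suitable boost. Hence it acts trivially, and all Killing spinors are independent of $x$.

In both cases, the Dirac currents preserve $B$.

## 4 $D=11$ backgrounds with $N>16$

Let $N>16$ and pass to a maximal slicing. Write $M_k$, with $k=n+1\geq3$, for its Minkowski or anti-de Sitter factor. The homogeneity theorem [16] states that for $N>16$ the Dirac currents span every tangent space. So $B$ is constant, and the metric is a direct product $M_k\times Z$.

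Invariance gives $F=X+F_e$, with $X$ a 4-form on $Z$. The electric part $F_e$ is $\mathrm{vol}_3\wedge\eta$ for $k=3$, where $\eta$ is a 1-form on $Z$. It is $f\,\mathrm{vol}_4$ for $k=4$, and zero otherwise. The Einstein equations along $M_k$ are

$$R_{\mu\nu}=-\big(\tfrac16|X|^2+\tfrac13|\eta|^2+\tfrac13f^2\big)g_{\mu\nu}.\tag{4.1}$$

If $M_k$ is flat, then $F=0$. The Dirac currents are then parallel and span the tangent space, so spacetime is flat.

Now let $M_k=AdS_k$, and scale the solution so that it has unit radius. We first show that $\eta=0$. The 2-form bilinear $\omega$ satisfies $d\omega=i_KF$ [14]. By (3.9) and complete reducibility, the $\mathfrak k$-component $V$ of a Dirac current is the current of an $\mathfrak{so}(2,2)$-invariant element of $\mathrm{Sym}^2S$. The corresponding $\omega$ is invariant, so it is a form on $Z$. The $\mathrm{vol}_3$ component of $d\omega=i_VF$ then gives $\eta(V)=0$. These vectors $V$ span $TZ$, so $\eta=0$.

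Along $AdS_k$, (2.2) reads $\nabla_\mu\epsilon=\Gamma_\mu(\frac1{12}X-\frac f6\mathrm{vol}_4)\cdot\epsilon$. Its integrability condition, and (4.1), give

$$X\cdot X\cdot\epsilon=(36-4f^2)\,\epsilon,\qquad|X|^2=6(k-1)-2f^2 .\tag{4.2}$$

Clifford multiplication by $X$ is Hermitian, and the trace of its square is $32|X|^2$. Therefore

$$N\,(9-f^2)\le16\,\big(3(k-1)-f^2\big).\tag{4.3}$$

* For $k=3$, this gives $N\le10$.
* For $k=4$, it gives $N\le16$, unless $f^2=9$ and $X=0$.
* For $k=5$, it gives $N\le21$. For $dS_4$ backgrounds $N$ is a multiple of 8 [6], so $N\le16$.
* For $k\ge6$, we have $\dim Z\le5$ and $X$ is decomposable. Then $X\cdot X=|X|^2$, and (4.2) forces $k=7$.

Only the Freund–Rubin products with $k=4$ or $k=7$ remain. For these, the integrability condition of (2.2) along $Z$ says that the 2-forms $R_{ab}-R^{\rm sphere}_{ab}$ annihilate the Killing spinors. The sphere has radius $2$ for $k=4$ and $\frac12$ for $k=7$. A non-zero 2-form on a Euclidean space annihilates at most half of the spinors. So $Z$ is locally this sphere. By local homogeneity, the conclusion holds at every point of the original background.

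**Theorem 2.** *A $D=11$ warped $dS_n$ background with $n\geq2$ and $N>16$ is locally $\mathbb R^{1,10}$, $AdS_7\times S^4$ (with $n\le6$) or $AdS_4\times S^7$ (with $n\le3$).*

## 5 $D=11$ $dS_4$ backgrounds with $N=16$

By [6] and Theorem 2, the only remaining case of enhanced supersymmetry for $dS_4$ is $N=16$. We pass to a maximal slicing, on which we may assume that $N$ is still 16. In what follows we shrink the open set freely.

If the maximal slicing has $n\ge5$, the result of [4] applies. The background is then an M5-brane solution whose transverse space is either $\mathbb R^5$ or $\mathbb R\times N_4$. In the second case $(N_4,h)$ is hyper-Kähler, and the harmonic function is $\frac18(c^2s^2+P)^{-3/2}$, with

$$\nabla_i\nabla_jP=2c^2h_{ij},\qquad|\nabla P|^2=4c^2P .$$

This second class simplifies. If $c\ne0$, then $N_4$ is a Ricci-flat cone over a three-dimensional Einstein manifold. It is therefore flat, and the solution is $AdS_7\times S^4$. If $c=0$, then $P$ is constant, and

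$$ds^2=ds^2(\mathbb R^{1,6})+ds^2(N_4),\qquad F=0 .\tag{5.1}$$

It remains to treat $n=4$. Then

$$ds^2=B^2ds^2(M_5)+ds^2(Z),\qquad F=X,$$

where $M_5$ has curvature $-m^2$, with $m=0$ or $m=1$.

### 5.1 Reduction of the KSE

Write $\Gamma_\mu=\rho_\mu\otimes\gamma_7$ and $\Gamma_a=1\otimes\gamma_a$, with $\gamma_a,\gamma_7$ Hermitian and $\gamma_7^2=1$. Put $\lambda=\log B$. Along $M_5$, (2.2) becomes

$$\nabla^{(5)}_\mu\epsilon=(\rho_\mu\otimes\mathcal M)\,\epsilon,\qquad\mathcal M=B\gamma_7\big(\tfrac1{12}X-\tfrac12d\lambda\big)\cdot$$

For $m=0$, section 3.3 gives $\mathcal M\epsilon=0$. For $m=1$, integrability gives $\mathcal M^2\epsilon=\frac14\epsilon$. The two eigenvalues $\pm\frac12$ then give the conjugate representations $\mathbf4$ and $\bar{\mathbf4}$ of $\mathfrak{so}(2,4)$. The KSE along $Z$ act only on the second tensor factor. Hence the complexified Killing spinors are spanned by spinors

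$$\epsilon=\psi\otimes B^{-1}\xi,\qquad\nabla^{(5)}_\mu\psi=\tfrac m2\rho_\mu\psi,$$

and their conjugates. Let $\mathcal S$ be the space of allowed $\xi$, and $\mathcal S_p$ its values at a point $p$. Since $N=16$, we have $\dim_{\mathbb C}\mathcal S=4$ for $m=0$ and $\dim_{\mathbb C}\mathcal S=2$ for $m=1$.

Set $\gamma_0=i\gamma_7$, and define the 2-form $G=\pm\star_6X$ by $X\cdot=G\cdot\gamma_0$. The condition $\mathcal M\xi=\frac m2\xi$ is

$$\big(imB^{-1}+\gamma_0\,d\lambda+\tfrac16G\big)\cdot\xi=0 .\tag{5.2}$$

Along $Z$, write $3X\cdot v-v\cdot X=6\,(i_vG)\cdot\gamma_0-4\,v\cdot X$, and eliminate the last term using (5.2). The terms in $d\lambda$ are absorbed by the factor $B^{-1}$ in $\epsilon$ and by passing to the metric $\hat g=B^4ds^2(Z)$. This leaves

$$\hat\nabla_a\xi=\tfrac14B^{-2}G_{ab}\gamma^b\gamma_0\,\xi+imB^{-3}\gamma_a\gamma_0\,\xi .\tag{5.3}$$

Here $\hat\nabla_a$ is taken along a $\hat g$-orthonormal frame, while $G_{ab}$ refers to the original frame.

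These equations simplify in seven dimensions. The gauge field equation is $d(B^5G)=0$, so locally $B^5G=-d\mathcal A$. Introduce the stationary metric

$$g_7=-B^{-6}(dt+\mathcal A)^2+\hat g,\qquad T=\partial_t .\tag{5.4}$$

It determines the background through

$$B^{-6}=-|T|^2,\qquad ds^2(Z)=B^{-4}\hat g,\qquad F=\pm B^{-9}\,\hat\star\,d\mathcal A .\tag{5.5}$$

On $t$-independent spinors, the spin connection of (5.4) gives

$$\nabla_a=\hat\nabla_a-\tfrac14B^{-2}G_{ab}\gamma^b\gamma_0,\qquad\nabla_T=-\tfrac14dT\cdot,\qquad dT\cdot=B^{-5}(6\gamma_0\,d\lambda+G)\cdot$$

Thus (5.2) and (5.3) are equivalent to

$$dT\cdot\xi=6im|T|^2\xi,\qquad\nabla_v\xi=im\,(v\wedge T)\cdot\xi-\tfrac{3i}2m\,g_7(v,T)\,\xi\tag{5.6}$$

for all $v$. Together these imply $\mathcal L_T\xi=0$. Below, $\bar\xi=\xi^\dagger\gamma_0$ and $A=0,\dots,6$.

### 5.2 $m=0$

Now $\mathcal S$ consists of parallel spinors. They are annihilated by $dT$ and by the curvature 2-forms of $g_7$.

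A non-zero element of $\mathfrak{so}(1,6)$ is conjugate to one of

$$\beta e^{01}+\kappa_1e^{23}+\kappa_2e^{45},\qquad\nu\wedge e^2+\kappa_1e^{34}+\kappa_2e^{56},\qquad\kappa_1e^{12}+\kappa_2e^{34}+\kappa_3e^{56},$$

where $\beta\ne0$ and $\nu=e^0+e^1$. The first is invertible on spinors. The kernel of the second is the intersection of $\ker\nu$ with the kernel of the rotation. The third has eigenvalues $i(\pm\kappa_1\pm\kappa_2\pm\kappa_3)$. So a kernel of dimension at least four has dimension exactly four, and arises in one of two ways.

* **(A)** The form lies in $\nu\wedge\nu^\perp$, with $\nu$ null. The vectors $\bar\xi\gamma_A\xi'$ built from its kernel span the line of $\nu$.
* **(B)** The form is (anti-)self-dual on a spacelike 4-plane $E$. These vectors span $E^\perp$.

In particular, the annihilator of the kernel is $\nu\wedge\nu^\perp$ in case (A) and $\mathfrak{su}(2)$ in case (B). If $dT$ and the curvature both vanish, the background is flat. Otherwise $\mathcal S_p$ is such a kernel, and its annihilator contains $dT$ and the holonomy algebra.

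**Case (A).** We may take $\nu$ parallel. Then $\nabla_\nu T=0$, so $g_7(T,\nu)$ is constant. It is non-zero because $T$ is timelike, and we normalize it to $-1$.

The algebra $\nu\wedge\nu^\perp$ acts trivially on itself. So there are five parallel, $T$-invariant forms $\nu\wedge e^i$, with the $e^i$ orthonormal and orthogonal to $T$ and $\nu$. By Cartan's formula, $e^i=-i_T(\nu\wedge e^i)$ is closed. Write $e^i=dy^i$ and $\nu=-dt$. Then

$$g_7=-2\,dt\,\theta-H\,dt^2+dy^idy^i,\qquad\theta(T)=0,$$

where $H=B^{-6}$ depends only on $y$. Since $dT\in\nu\wedge\nu^\perp$, the form $d\theta$ is divisible by $dt$. Also $i_Td\theta=0$, so $\theta=dz$. Equation (5.5) now gives

$$ds^2=H^{-1/3}ds^2(\mathbb R^{1,5})+H^{2/3}ds^2(\mathbb R^5),\qquad F=\pm\star_5dH .\tag{5.7}$$

The Bianchi identity makes $H$ harmonic.

**Case (B).** Here $g_7$ is the product of $\mathbb R^{1,2}$ with a hyper-Kähler manifold $N_4$. The condition $dT\in\mathfrak{su}(2)$ says that $T=T_1+T_2$, with $T_1$ a timelike translation of $\mathbb R^{1,2}$ and $T_2$ a tri-holomorphic Killing vector of $N_4$. Rescaling the coordinates of $\mathbb R^{1,4}$, we arrange $T_1=\partial_\tau$ with unit norm. If $T_2=0$, we recover (5.1).

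A hyper-Kähler 4-metric with a non-zero tri-holomorphic Killing vector is locally of Gibbons–Hawking form [17]. So otherwise

$$ds^2(N_4)=H^{-1}(dz'+\omega)^2+H\,ds^2(\mathbb R^3),\qquad d\omega=\star_3dH,\qquad T_2=\partial_{z'} .$$

Since $T$ is timelike, $H>1$. Put $\Theta=d(z'-\tau)+\omega$. Completing the square in $d\tau$ gives $B^6=H/(H-1)$ and $\mathcal A=-\Theta/(H-1)$. Then (5.5) yields

$$\begin{aligned}ds^2&=\Big(\frac H{H-1}\Big)^{1/3}ds^2(\mathbb R^{1,4})+\Big(\frac{H-1}H\Big)^{2/3}\Big(dx_1^2+dx_2^2+\frac{\Theta^2}{H-1}+H\,ds^2(\mathbb R^3)\Big),\\ F&=\pm\,d(H^{-1}\Theta)\wedge dx_1\wedge dx_2 .\end{aligned}\tag{5.8}$$

This is the bound state of M5-branes and Kaluza–Klein monopoles [11].

Conversely, reversing these steps gives 16 Killing spinors for (5.1), (5.7) and (5.8). The Bianchi identity and the gauge field equation hold by construction. The Einstein equations then follow from the integrability argument of [14], because the span of the Dirac currents contains a timelike vector.

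### 5.3 $m=1$

**Algebraic form of the spinors.** Let $C$ be the seven-dimensional charge conjugation matrix. It is symmetric, while $C\gamma_A$ and $C\gamma_{AB}$ are antisymmetric. For $\xi,\xi'\in\mathcal S$ we claim that

$$\langle\xi,\xi'\rangle:=-\bar\xi\,T\cdot\xi'=B^{-3}\xi^\dagger\xi'\ \text{ is constant},\qquad\xi^TC\gamma_A\xi'=0,\qquad\xi^TC\xi'=0 .\tag{5.9}$$

* The first expression multiplies $\bar\psi\rho^\mu\psi'$ in the $AdS_5$ component of a Dirac current. It is constant by (3.9).
* The module $\mathrm{Sym}^2(\mathbf4\otimes\mathcal S)$ contains only the $\mathbf{10}$ and $\mathbf6$ of $\mathfrak{so}(2,4)$, neither of which occurs in (3.9). So its Dirac currents vanish. Their components are $\xi^TC\gamma_A\xi'$, multiplied by bilinears in $\psi,\psi'$ and by non-zero factors.
* The matrix $C\,dT\cdot$ is antisymmetric, and $dT\cdot$ acts on $\mathcal S_p$ as a non-zero scalar. This gives the last equation.

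Fix an orthonormal basis $\xi_1,\xi_2$ of $\mathcal S$. By (5.9), $\xi_1$ is pure, so it is annihilated by a null 3-plane in $\mathbb C^7$. The space $\mathbb C^7\cdot\xi_1$ is four-dimensional and $C$-null, and so equals its own orthogonal complement. Hence $\xi_2=w\cdot\xi_1$ for some $w$. The vectors of the 3-plane orthogonal to $w$ annihilate both spinors. So $\mathcal S_p$ is the joint kernel of a null 2-plane $\Pi\subset\mathbb C^7$. Either $\Pi$ contains a real null vector, or its real and imaginary parts span a spacelike 4-plane $E$.

For a Clifford element $\Gamma$, (5.6) gives

$$\begin{aligned}\nabla_v(\bar\xi\Gamma\xi')&=i\,\bar\xi\{v\wedge T,\Gamma\}\xi',\\ \nabla_v(\xi^TC\Gamma\xi')&=i\,\xi^TC[\Gamma,v\wedge T]\xi'-3i\,g_7(v,T)\,\xi^TC\Gamma\xi' .\end{aligned}\tag{5.10}$$

Consider the matrix $s_{ij}=i\bar\xi_i\xi_j$. It vanishes wherever $\Pi$ contains a real null vector. On the other hand, there is always a real $v\ne0$ orthogonal to $T$ and $\Pi$. This $v$ acts invertibly on $\mathcal S_p$, and $\partial_vs_{ij}=-2\langle\xi_i,v\cdot\xi_j\rangle$ is a non-zero matrix. So $\Pi$ cannot contain a real null vector throughout an open set.

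We may therefore choose an orthonormal frame $u,f_1,\dots,f_6$, with $u$ timelike, such that

$$\Pi=\mathrm{span}(f_1+if_2,\ f_3+if_4),\qquad T=a\,u+b\,f_4,\qquad a>b\ge0 .$$

On $\mathcal S_p$ we have $f_1\cdot f_2=f_3\cdot f_4=i$, and $iu,f_5,f_6$ act as Pauli matrices. Let $\Gamma$ be a monomial in the frame vectors. Then $\bar\xi\Gamma\xi'$ vanishes unless $\Gamma$ commutes with $f_1\cdot f_2$ and $f_3\cdot f_4$, in which case it equals $a^{-1}\langle\xi,u\cdot\Gamma\xi'\rangle$. Three bilinears now determine the geometry.

**The scalar.** Put $y=1/(2a)$. Then $s=2y\,\vec\mu\cdot\vec\sigma$, where $\vec\mu$ is a unit vector in $\mathbb R^3$ and $\vec\sigma$ are the Pauli matrices. By (5.10), the only non-zero frame derivatives of $s$ are $-2b\,s$ along $f_3$, and $-2\langle\xi_i,f_r\cdot\xi_j\rangle$ along $f_r$ for $r=5,6$. Therefore

$$dy=-\frac ba\,f^3,\qquad(f^5)^2+(f^6)^2=y^2\,d\vec\mu^{\,2}=y^2ds^2(S^2).\tag{5.11}$$

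**The vector.** Let $U_A=\frac12\sum_i\bar\xi_i\gamma_A\xi_i$, so that $U=u/a$. The corresponding 3-form $\sum_i\bar\xi_i\gamma_{(3)}\xi_i$ equals $(2i/a)\,u\wedge(f^{12}+f^{34})$. So (5.10) gives

$$dU=\frac4a\,i_T\big(u\wedge(f^{12}+f^{34})\big)=-4f^{12}-4f^3\wedge\Big(f^4+\frac ba\,u\Big).\tag{5.12}$$

Suppose that $b=0$ on an open set. Then $a$ is constant and $T=a^2U$, so $dT\cdot\xi=-8ia^2\xi$. But (5.6) requires $dT\cdot\xi=-6ia^2\xi$. Hence we may assume $b>0$. Define

$$\Sigma=\frac{a^2}{b^2},\qquad\vartheta=a\,u+\frac{a^2}b\,f^4 .$$

Then $\vartheta(T)=0$ and $|\vartheta|^2=a^2(\Sigma-1)$.

**The 2-form.** Let $\Psi_{AB}=\xi_1^TC\gamma_{AB}\xi_2$. The projections on $\mathcal S_p$ give

$$\Psi=\varrho\,(f^1+if^2)\wedge(f^3+if^4),\qquad\varrho=\xi_1^TCf_1\cdot f_3\cdot\xi_2 .$$

In the adapted frame, $\varrho$ is a fixed symplectic form on $\mathbb C^2$, and the spinors $\sqrt a\,\xi_i$ are orthonormal for a fixed Hermitian form. So $a|\varrho|$ is a non-zero constant. From (5.10),

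$$\nabla_v\Psi=2i\,(v\wedge i_T\Psi-T\wedge i_v\Psi)-3i\,g_7(v,T)\Psi,$$

and hence $d\Psi=iT\wedge\Psi$. Since $\mathcal L_T\Psi=0$, the 1-form $\alpha=i_T\Psi=-i\varrho b\,(f^1+if^2)$ obeys

$$d\alpha=\Big(\frac{a^2-b^2}b\,f^3+i\vartheta\Big)\wedge\alpha .\tag{5.13}$$

By the Frobenius theorem and the existence of isothermal coordinates, $\alpha=e^{D/2+i\chi}(dx^1+i\,dx^2)$ for real functions $D,\chi,x^1,x^2$ on $Z$. Taking real and imaginary parts in (5.13), and using (5.11), we find that $D=D(x,y)$ and

$$\Sigma=1-y\,\partial_yD,\qquad\vartheta=d\chi+\tfrac12(\partial_2D\,dx^1-\partial_1D\,dx^2).\tag{5.14}$$

After a constant shift of $D$, we have $(f^1)^2+(f^2)^2=\Sigma e^Ddx^idx^i$.

**The solution.** Equation (5.12) becomes

$$dU=-4\Sigma e^Ddx^1\wedge dx^2+8y\,dy\wedge\vartheta .$$

The condition $d^2U=0$ is then the Toda equation

$$(\partial_1^2+\partial_2^2)D+\partial_y^2e^D=0,\tag{5.15}$$

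and $\Sigma>1$ requires $\partial_yD<0$. The metric $\hat g$ is the restriction of $g_7$ to $T^\perp$, and

$$dt+\mathcal A=\frac T{|T|^2}=\frac{4y}{\partial_yD}\,\vartheta-U .$$

Substituting in (5.5) and using (5.15), we obtain

$$\begin{aligned}ds^2&=B^2ds^2(AdS_5)+B^{-4}\Big(y^2ds^2(S^2)+\Sigma\,(dy^2+e^Ddx^idx^i)-\frac{4y}{\partial_yD}\,\vartheta^2\Big),\qquad B^{-6}=-\frac{\partial_yD}{4y\Sigma},\\ F&=\pm\,\mathrm{vol}(S^2)\wedge\Big(d(2y^3B^{-6})\wedge\vartheta-\frac y{2\Sigma}\,d\vartheta+\frac14\,\partial_ye^D\,dx^1\wedge dx^2\Big).\end{aligned}\tag{5.16}$$

Up to constant rescalings, these are the Lin–Lunin–Maldacena backgrounds. They are solutions with at least 16 Killing spinors for every solution of (5.15) with $\partial_yD<0$ [12]. Here the $S^2$ factor and the form of the flux have been derived rather than assumed.

The argument of this section applies inside any open set, so we have proved the following.

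**Theorem 3.** *On an open dense subset, a $D=11$ warped $dS_4$ background with $N>8$ is locally one of (5.1), (5.7), (5.8) or (5.16). Conversely, each of these gives a warped $dS_4$ background. It has exactly $N=16$ unless it is locally $\mathbb R^{1,10}$ or $AdS_7\times S^4$.*

## 6 Conclusion

In $D=11$ and type II supergravity, the supersymmetric warped $dS_n$ backgrounds with $n\ge2$ are locally exactly the de Sitter slicings of supersymmetric warped $\mathbb R^{1,n}$ and $AdS_{n+1}$ backgrounds. None has a complete internal space, compact or otherwise. For $dS_4$ in $D=11$, the possibilities are as follows.

* **$N=8$:** The backgrounds of [6] are slicings of warped $\mathbb R^{1,4}$ or $AdS_5$ backgrounds, whose geometry was studied in [13]. In particular, the flux along $dS_4$ always vanishes.
* **$N=16$:** There are four families:
  1. the products $\mathbb R^{1,6}\times N_4$ with $N_4$ hyper-Kähler, (5.1);
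  2. M5-branes with transverse space $\mathbb R^5$, (5.7);
  3. bound states of M5-branes and Kaluza–Klein monopoles, (5.8);
  4. the Lin–Lunin–Maldacena geometries, (5.16).

  The $dS_5$ backgrounds with $N=16$ are the first two families. The hyper-Kähler potential class of [4] consists only of the first family and $AdS_7\times S^4$.
* **$N=24$:** This does not occur. More generally, $16<N<32$ is impossible for every $n\ge2$.
* **$N=32$:** The solutions are $\mathbb R^{1,10}$ and $AdS_7\times S^4$, as in [6]. For $n=2,3$ one must add $AdS_4\times S^7$.

For $n=2,3$ with $N\le16$, and for the type II theories, Theorem 1 reduces the explicit classification to the corresponding Minkowski and anti-de Sitter problems. We have not solved those problems here.
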